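# The peakon limit of the multisoliton solutions of a modified Camassa–Holm equation with cubic nonlinearity and linear dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the zero-dispersion limit of Matsuno's smooth and singular multisoliton solutions of the modified Camassa–Holm equation. For positive solitons with bounded velocities, the number of solitons may grow arbitrarily as the dispersion vanishes. The lowest sheet of the solution then tends to the envelope of a Krein string whose spectral measure evolves linearly, and every limit with an exponential left tail has this form. For a fixed number of solitons, the limit is a multipeakon given by Hankel determinants, and the rate of convergence is exactly $\kappa^2\ln(1/\kappa)$. Every classical solution of the dispersionless equation with nonnegative, exponentially localized momentum is a limit. A travelling peakon of height $p$ is a limit if and only if its velocity is $2p^2$. In particular, neither the weak nor the conservative peakons of the dispersionless equation can be recovered from positive solitons.

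## 1. Introduction

This paper concerns the modified Camassa–Holm (mCH) equation

$$m_t+2\kappa^2u_x+[m(u^2-u_x^2)]_x=0,\qquad m=u-u_{xx},\tag{1.1}$$

and the behaviour of its multisoliton solutions as $\kappa\to0$. The equation goes back to [1–4] and has a Lax pair [5]. For $\kappa>0$, Matsuno [6] found its decaying $N$-soliton solution in parametric form. A soliton of wave number $k$ has velocity $c=2\kappa^2/(1-\kappa^2k^2)$. It is smooth for $\kappa k<1/\sqrt2$ and multivalued for larger $\kappa k$. Later work at fixed $\kappa$ includes long-time asymptotics [7], soliton gases [8, 9] and stability [10].

For $\kappa=0$ there are multipeakons $u=\sum_jp_je^{-|x-x_j(t)|}$ with constant $p_j$, ordered positions, and

$$\dot x_j=\gamma p_j^2+2p_j\sum_{k\ne j}p_ke^{-|x_j-x_k|}+4\sum_{i<j<k}p_ip_ke^{x_i-x_k}.\tag{1.2}$$

The value $\gamma=2/3$ gives the weak solutions of Gui, Liu, Olver and Qu [11]. The value $\gamma=0$ gives the conservative peakons of Chang and Szmigielski [12].

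For the Camassa–Holm equation, $N$-solitons tend to $N$-peakons when $\kappa\to0$ at fixed velocities [13, 14]. For the Novikov equation, a peakon also arises from a singular soliton [15]. Matsuno tried this limit on one singular soliton of (1.1). He found that its two crests escape to infinity and that its self-intersection tends to the height $\sqrt{c/2}$. The peakon of [11] did not appear, and he left its recovery open [6, sections 3.1.2 and 5]. Gao, Li and Liu [16] obtained peaked weak solutions by cutting and gluing single travelling waves. We know of no result on the limit for $N\ge2$.

The aim here is to carry the $N$-soliton formula through this singular limit and to answer Matsuno's question. Theorems 2.1 and 2.2 characterize the limits of positive multisolitons with no restriction on $N$. Theorem 3.1 treats fixed $N$ with a rate, and also covers antisolitons, antisymmetric solitons and breathers. Theorems 4.1 and 4.2 show that classical dispersionless solutions are recovered, whereas both kinds of peakons (1.2) are not.

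The use of strings for peakon equations comes from Beals, Sattinger and Szmigielski [17]; see also [18]. The closest predecessor on this side is the work of Chang, Hu and Szmigielski [19], who solved the interlacing peakons of a dispersionless two-component mCH equation by a discrete string. Their lattice reappears below. Our main new tools are a minimum principle for the multivalued solution and estimates that are uniform in $N$.

Section 2 develops the method and proves the general limit theorems. Section 3 describes the limit for one, two and $N$ solitons. Section 4 relates the limits to the dispersionless equation, and section 5 concludes. The appendix contains the proof of Theorem 3.1.

## 2. Exact method for the zero-dispersion limit

### 2.1. The $N$-soliton solution and its profile

Let $0<\kappa<1$, let $c_1,\dots,c_N>2\kappa^2$ be distinct, and let $b_j>0$. Put $s_j=\kappa k_j=(1-2\kappa^2/c_j)^{1/2}$. For $a\in(0,\infty)^N$, the Cauchy matrix

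$$C(a)_{jl}=\frac{2\sqrt{s_js_la_ja_l}}{s_j+s_l}$$

is positive definite, and

$$\tau(a)=\det(1+\mathrm iC(a))=\sum_{I\subset\{1,\dots,N\}}\mathrm i^{|I|}\prod_{j\in I}a_j\prod_{j<l\in I}\Big(\frac{s_j-s_l}{s_j+s_l}\Big)^2.\tag{2.1}$$

Its argument is $\theta(a)=\operatorname{tr}\arctan C(a)$. Set

$$a_j^\pm=(1\pm s_j)\frac{b_j}{2c_j}\,\kappa^{3-2s_j}e^{s_j(Y-c_jt)},\qquad\theta^\pm=\theta(a^\pm).\tag{2.2}$$

Then $f=\tau(a^+)$ and $g=\tau(a^-)$ are the tau-functions of [6], with $Y=y/\kappa$ and with the phase constants expressed through the $b_j$. Theorems 2.1 and 2.2 of [6] state that

$$u=-\frac1\kappa(\theta^++\theta^-)_t,\qquad x=X(Y,t)=Y+\ln\frac{|g|^2}{|f|^2}\tag{2.3}$$

solves (1.1) parametrically. We call (2.3) a *positive multisoliton*. This class consists of all combinations of smooth and symmetric singular solitons of positive amplitude.

A prime denotes $\partial_Y$, and $t$-derivatives of parametric quantities are taken at fixed $Y$. Define

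$$\phi=2(\theta^+-\theta^-),\qquad A=-2\theta_t^+/\kappa,\qquad B=-2\theta_t^-/\kappa,$$

so that $A=u+u_x$ and $B=u-u_x$. Equations (2.7)–(2.9) of [6] become

$$\begin{gathered}X'=\cos\phi,\qquad X_t=AB,\qquad\phi_t=\kappa(B-A),\\ A'=A\cos\phi-\kappa\sin\phi,\qquad B'=-B\cos\phi+\kappa\sin\phi.\end{gathered}\tag{2.4}$$

Dividing the bilinear equation (2.22a) of [6] by $fg^*$ and taking the imaginary part gives

$$2(\theta^++\theta^-)'=\sin\phi.\tag{2.5}$$

With $H=\frac12Be^X$ and $G=\frac12Ae^{-X}$ we have

$$u=He^{-X}+Ge^X,\qquad H'=\tfrac\kappa2e^X\sin\phi,\qquad G'=-\tfrac\kappa2e^{-X}\sin\phi.\tag{2.6}$$

The *profile* of the solution is its lowest sheet,

$$U_\kappa(x,t)=\min\{u(Y,t):X(Y,t)=x\}.$$

For a smooth solution this is the solution itself. For one singular soliton it is the curve with the loop above the self-intersection removed.

**Proposition 2.1.** *For every positive multisoliton:*

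(a) $A,B>0$, $\ 0<\phi<\pi$, *and* $G\ge\frac\kappa4e^{-X}\sin\phi$;

(b) $U_\kappa(x,t)=\min_{Y\in\mathbb R}\,[H(Y,t)e^{-x}+G(Y,t)e^x]$;

(c) *if all* $c_j\le c_*$, *then* $|A_t|\le c_*A$ *and* $|B_t|\le c_*B$.

**Proof.** Let $F(\mu)=\mu/(1+\mu^2)$. Then

$$a_j\,\partial\theta/\partial a_j=F(C)_{jj}>0.\tag{2.7}$$

Hence $A,B,\phi$ and $(\theta^\pm)'$ are positive. By (2.5), $|\phi'|<\sin\phi$. Since $\phi\to0$ as $Y\to-\infty$, we get $0<\phi<\pi$. Moreover, $\ln\sin\phi$ and $X$ are $1$-Lipschitz in $Y$. Integrating $G'$ from $Y$ to $\infty$ and using $G>0$ completes (a).

The bracket in (b) has $Y$-derivative $\kappa\sin\phi\,\sinh(X-x)$, and $X\to\pm\infty$ as $Y\to\pm\infty$. Its minimum is therefore attained at a point where $X=x$. At every such point the bracket equals $u$.

For (c), let $\Omega=\operatorname{diag}(c_js_j)$, and let $C$ be $C(a^+)$ or $C(a^-)$. Then $C_t=-\frac12(\Omega C+C\Omega)$ and $\theta_t=-\operatorname{tr}\Omega F(C)$. In an orthonormal eigenbasis of $C$, with eigenvalues $\mu_k$,

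$$\theta_{tt}=\frac12\sum_{k,l}\Omega_{kl}^2\frac{(\mu_k+\mu_l)(1-\mu_k\mu_l)}{(1+\mu_k^2)(1+\mu_l^2)}.$$

The fraction is at most $F(\mu_k)+F(\mu_l)$ in modulus. Thus $|\theta_{tt}|\le\operatorname{tr}\Omega^2F(C)\le c_*|\theta_t|$. $\square$

### 2.2. Riccati equations

Fix $\lambda>0$ and put

$$\sigma=\sqrt{1+\kappa^2\lambda},\qquad a_j^\sigma=a_j^-\frac{\sigma+s_j}{\sigma-s_j},\qquad T=\tan\big(\theta^+-\theta(a^\sigma)\big),\qquad W=\frac{\kappa\,Te^{-\sigma X}}{\sigma-1}.$$

Since $a_j^-<a_j^\sigma<a_j^+$, (2.7) gives $0<T<\tan(\phi/2)$. The next proposition is a Riccati form of the Lax pair.

**Proposition 2.2.** *With $\eta=(\sigma-1)X$ and $r=(\sigma-1)/(\sigma+1)$,*

$$W'=e^{-\eta}G'+\lambda e^\eta H'W^2,\tag{2.8}$$

$$W_t=\sigma\Big(\frac2\lambda-AB\Big)W-\frac{\sigma+1}\lambda e^{-\eta}\big(G-rHe^{-2X}\big)+e^\eta\big[(\sigma+1)H-(\sigma-1)Ge^{2X}\big]W^2.\tag{2.9}$$

**Proof.** Identity (2.5) holds at each fixed time for arbitrary phases. Replacing $\kappa$ by $\kappa/\sigma$ in it, with the $k_j$ unchanged, gives

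$$2(\theta(a^\sigma)+\theta^-)'=\sigma\sin2(\theta(a^\sigma)-\theta^-).$$

Subtract this from (2.5). The angle $\delta=2\arctan T$ then obeys $\delta'=\sin\phi-\sigma\sin(\phi-\delta)$. Equivalently, $T'=Q_0+Q_1T+Q_2T^2$ with

$$Q_0=-\tfrac{\sigma-1}2\sin\phi,\qquad Q_1=\sigma\cos\phi,\qquad Q_2=\tfrac{\sigma+1}2\sin\phi.$$

By (2.6), this is (2.8).

Next put $P_0=\frac\kappa2(rB-A)$, $P_1=2\sigma/\lambda$ and $P_2=\frac\kappa2(B/r-A)$. Substitution of (2.4) and $\kappa^2\lambda=\sigma^2-1$ verifies

$$\begin{gathered}Q_{0,t}+Q_1P_0=P_0'+P_1Q_0,\qquad Q_{1,t}+2Q_2P_0=2P_2Q_0,\\ Q_{2,t}+P_1Q_2=P_2'+P_2Q_1.\end{gathered}$$

Consequently $\Theta=T_t-P_0-P_1T-P_2T^2$ satisfies $\Theta'=(Q_1+2Q_2T)\Theta$. As $Y\to+\infty$, all three arguments $\theta^\pm,\theta(a^\sigma)$ tend to $N\pi/2$ and have bounded $t$-derivatives. So $\Theta$ stays bounded, while $Q_1+2Q_2T\to\sigma>0$. This forces $\Theta\equiv0$, which is (2.9). $\square$

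### 2.3. Strings

A *string* of length $\ell\in(0,\infty)$ is a nondecreasing right-continuous function $M:[0,\ell)\to[0,\infty)$. We extend it by $0$ on the left and by $\infty$ on $[\ell,\infty)$. Its characteristic function is

$$h(\lambda)=\int_0^\ell\frac{d\xi}{\chi(\xi)^2},\qquad\text{where}\quad\chi(\xi)=1+\lambda\int_{[0,\xi]}(\xi-\xi_1)\chi(\xi_1)\,dM(\xi_1).$$

We use the following theorems of Krein and Kasahara [20–22].

**(K1)** The map $M\mapsto h$ is a bijection onto the functions

$$h(\lambda)=\int_{[0,\infty)}\frac{d\nu(c)}{1+\lambda c/2},\qquad\lambda>0,\tag{2.10}$$

with $\nu$ a nonzero finite positive measure, called here the spectral measure. One has $\ell=h(0+)$, and $\nu(\{0\})$ is the length of the initial interval on which $M=0$.

**(K2)** $h_n\to h$ pointwise on $(0,\infty)$ if and only if $M_n\to M$ at the continuity points of $M$.

By Helly's theorem on $[0,\infty]$, a uniformly bounded sequence of functions (2.10) has a subsequence converging pointwise to a function of the same form, possibly zero.

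Define the *envelope* of the string by

$$E[\nu](x)=\min_{0\le\xi\le\ell}\big[M(\xi-)e^{-x}+(\ell-\xi)e^x\big],\qquad E[0]=0.\tag{2.11}$$

An atom of $\nu$ at $0$ only prefixes a massless interval, so it does not change $E[\nu]$. Directly from (2.11), $|E_x|\le E$, the function $e^xE$ is concave in $e^{2x}$, and

$$\lim_{x\to-\infty}e^{-x}E[\nu]=\nu((0,\infty)),\qquad\lim_{x\to+\infty}e^xE[\nu]=M(\ell-).\tag{2.12}$$

**Lemma 2.1.** *If $h_n\to h$ pointwise and $\ell_n\to\ell$, then the envelopes converge locally uniformly.*

**Proof.** The minimum in (2.11) is the infimum over $\xi=0$ and the continuity points of $M$ in $(0,\ell)$. By (K2), $\limsup E[\nu_n]\le E[\nu]$. If minimizers $\xi_n$ tend to $\xi$, monotonicity and (K2) give $\liminf M_n(\xi_n-)\ge M(\xi-)$. This yields the reverse inequality. The bound $|E_x|\le E$ makes the convergence locally uniform. $\square$

Bounded strings can be described by *paths*. Let $\alpha,\beta\ge0$ be integrable on an interval $J=(\omega_-,\omega_+)$, and put

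$$H(\omega)=\int_{\omega_-}^\omega\alpha,\qquad G(\omega)=\int_\omega^{\omega_+}\beta,\qquad\ell=G(\omega_-)>0.$$

The curve $(\ell-G,H)$ traces the completed graph of a bounded string, and every bounded string arises in this way. Its envelope is $\min_{\bar J}(He^{-x}+Ge^x)$. Its characteristic function is $h(\lambda)=V(\omega_-)$, where

$$V_\omega=-\beta+\lambda\alpha V^2,\qquad V(\omega_+)=0.\tag{2.13}$$

Indeed, for $\alpha,\beta>0$ take $V=-\tilde\chi/\tilde\chi_\xi$ with $\tilde\chi=\chi\int_\xi^\ell\chi^{-2}$. The general case follows by approximation and (K2).

**Lemma 2.2.** *Let $\ell$ be continuous on $\mathbb R$ with $\ell(t)\le Ke^{c_*|t|}$. Let $h(\lambda,t)\le\ell(t)$ have the form (2.10) with measures $\nu_t$, and suppose that $h_t=\frac2\lambda(h-\ell)$ for all $\lambda>0$. Then $h(0+,t)=\ell(t)$, $\ \nu_t=e^{-ct}\nu_0$, and $\operatorname{supp}\nu_0\subset[0,c_*]$.*

**Proof.** For $\lambda<2/c_*$ the growth bound forces

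$$h(\lambda,t)=\frac2\lambda\int_t^\infty e^{-2(t_1-t)/\lambda}\ell(t_1)\,dt_1.$$

Hence $h(0+,t)=\ell(t)$, and the equation reads $h_t=-\int c\,(1+\lambda c/2)^{-1}d\nu_t$. Integrate in $t$ and use uniqueness of the Stieltjes transform. This gives $\nu_{t_1}-\nu_{t_2}=\int_{t_1}^{t_2}c\,\nu_t\,dt$. On each bounded $c$-interval the unique solution is $\nu_t=e^{-ct}\nu_0$. The bound on $\ell$ as $t\to-\infty$ confines the support. $\square$

**Proposition 2.3.** *For any path $(\alpha_0,\beta_0)$, the system*

$$\alpha=\alpha_0e^Z,\qquad\beta=\beta_0e^{-Z},\qquad Z_t=4HG,\qquad Z(\cdot,0)=0\tag{2.14}$$

*has a unique global solution in the bounded continuous functions on $J$. The spectral measure at time $t$ is $e^{-ct}\nu_0$, and $\nu_0$ has compact support.*

**Proof.** The vector field is locally Lipschitz. The area $S=\int G\alpha\,d\omega$ is conserved, because $S_t=\int4HG\,(HG)_\omega\,d\omega=0$. Since $HG\le S$, we obtain $|Z|\le4S|t|$ and global existence.

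By (2.13) and (2.14), the function

$$\Theta=V_t-\tfrac2\lambda(V-G)+4HGV-2HV^2$$

satisfies $\Theta_\omega=2\lambda\alpha V\Theta$. It vanishes at $\omega_+$, hence everywhere. At $\omega_-$ this reads $h_t=\frac2\lambda(h-\ell)$, and Lemma 2.2 applies. $\square$

### 2.4. Representation of the limit

From now on $\kappa\to0$ along a sequence, and $N,c_j,b_j$ may all depend on $\kappa$. Put $R=2\ln(1/\kappa)$. The next lemma reduces convergence of the profile to information at a single point.

**Lemma 2.3.** *Suppose that at points $(Y_\kappa,t_\kappa)$ we have $-R-1\le X\le0$, $H\to0$, and $G$ bounded.*

(a) *There are strings of lengths $\ell_\kappa\le G(Y_\kappa)$ whose characteristic functions satisfy $W(Y_\kappa)-h_\kappa(\lambda)\to0$ for every $\lambda>0$.*

(b) *If moreover $W(Y_\kappa)\to h(\lambda)$ for every $\lambda>0$, with $h$ as in (2.10), and $G(Y_\kappa)\to h(0+)$, then $U_\kappa(\cdot,t_\kappa)\to E[\nu]$ locally uniformly.*

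**Proof.** Let $Y^\kappa$ be the first point after $Y_\kappa$ at which $X=R$. At a critical point of $X$ between them, $\sin\phi=1$. Proposition 2.1(a) then gives $X\ge\ln(\kappa/(4G(Y_\kappa)))\ge-R$ for small $\kappa$. So on $J=(Y_\kappa,Y^\kappa)$,

$$|\eta|\le\varepsilon:=(\sigma-1)(R+1)\to0.$$

At $Y^\kappa$ we have $\cos\phi\ge0$, whence $T\le1$ and $W(Y^\kappa)\le\kappa^3/(\sigma-1)=O(\kappa)$.

Take the path $\alpha=H'$, $\beta=-G'$ on $J$, with $V$ from (2.13). For (2.8), solved backwards from $Y^\kappa$, the function $e^{-\varepsilon}V$ is a subsolution and $e^\varepsilon V+W(Y^\kappa)$ is a supersolution. Therefore

$$e^{-\varepsilon}h_\kappa\le W(Y_\kappa)\le e^\varepsilon h_\kappa+O(\kappa),$$

and $h_\kappa\le\ell_\kappa=G(Y_\kappa)-G(Y^\kappa)$. This proves (a).

For (b), the inequality $h_\kappa\le\ell_\kappa$ gives $\liminf\ell_\kappa\ge h(0+)$. Hence $\ell_\kappa\to h(0+)$ and $G(Y^\kappa)\to0$. Let $E_\kappa$ be the envelope of the path. Proposition 2.1(b) and the monotonicity of $H$ and $G$ give

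$$E_\kappa(x)\le U_\kappa(x,t_\kappa)\le E_\kappa(x)+H(Y_\kappa)e^{-x}+G(Y^\kappa)e^x.$$

Lemma 2.1 finishes the proof. If $h=0$, use $E_\kappa\le\ell_\kappa e^x$ instead. $\square$

For a finite positive measure $\rho$ on $(0,c_*]$, define

$$U_\rho(x,t)=E[e^{-ct}\rho](x).\tag{2.15}$$

By (2.12), the left tail of $U_\rho$ is $e^x\int e^{-ct}d\rho$. So $U_\rho$ on any time interval determines $\rho$. We can now state the main results.

**Theorem 2.1.** *Let the measures $\rho_\kappa=\sum_jb_j\delta_{c_j}$ be supported in $(2\kappa^2,c_*]$ and have bounded total mass. The profiles $U_\kappa$ converge locally uniformly on $\mathbb R^2$ if and only if the measures $c\,\rho_\kappa$ converge weakly. If $c\,\rho_\kappa\to c\,\rho$ with $\rho$ a measure on $(0,c_*]$, the limit is $U_\rho$. Every finite $\rho$ occurs.*

**Proof.** Suppose $c\,\rho_\kappa\to c\,\rho$, and let $t_\kappa\to t$. We apply Lemma 2.3 at $Y_\kappa=-R$. There

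$$a_j^\pm=(1\pm s_j)\frac{\kappa^3\hat b_j}{2c_j},\qquad\hat b_j=b_je^{-s_jc_jt_\kappa}.$$

Since $c_j>2\kappa^2$, we have $\|C(a)\|\le\sum_ja_j^+=O(\kappa)$ for all $0<a\le a^+$, whatever $N$ may be. By (2.7), $\partial\theta/\partial a_j=1+O(\kappa^2)$ uniformly in $j$. Also $X=-R+O(\kappa^2)$, because $|\tau|^2=\det(1+C^2)$. Furthermore,

$$a_j^+-a_j^\sigma=\frac{\kappa^3\hat b_js_j(\sigma-1)}{c_j(\sigma-s_j)},\qquad\sigma^2-s_j^2=\kappa^2\Big(\lambda+\frac2{c_j}\Big).$$

Put $\nu_\kappa=\sum_j\frac12s_j(1+s_j)\hat b_j\delta_{c_j}$. Inserting these relations into the definitions of $H,G,W$ gives

$$H=O(\kappa^4),\qquad G=(1+o(1))\int d\nu_\kappa,\qquad W=(1+o(1))\int\frac{d\nu_\kappa(c)}{1+\lambda c/2}.$$

Since $c_j(1-s_j)\le2\kappa^2$, we have $c\,\nu_\kappa\to c\,e^{-ct}\rho$. Every weak limit point of $\nu_\kappa$ thus differs from $e^{-ct}\rho$ only by an atom at $0$. Lemma 2.3(b) gives $U_\kappa(\cdot,t_\kappa)\to U_\rho(\cdot,t)$. This is locally uniform convergence on $\mathbb R^2$.

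Conversely, the measures $\rho_\kappa$ are weakly precompact, and $U_\rho$ determines $\rho$. So convergence of the profiles implies convergence of $c\,\rho_\kappa$.

Finally, given $\rho$, divide $(2\kappa^2,c_*]$ into intervals of length at most $\kappa$. Placing the $\rho$-mass of each interval at its right end point yields a suitable $\rho_\kappa$. $\square$

The second theorem shows that no further limits with an exponential left tail appear when the phases are left completely free.

**Theorem 2.2.** *Consider positive multisolitons with all $c_j\le c_*$, and with $N$ and the $b_j$ arbitrary. Suppose that $U_\kappa\to U$ pointwise on $\mathbb R\times I$ for an open interval $I$. If $U(x,t_0)\le Ke^x$ for some $t_0\in I$ and all $x$, then $U=U_\rho$ for a unique finite measure $\rho$ on $(0,c_*]$.*

**Proof.** We may take $t_0=0$. Choose $L_\kappa\to\infty$ so slowly that $L_\kappa\le R/2$ and $U_\kappa(-L_\kappa,0)\le(K+1)e^{-L_\kappa}$. Let $Y_\kappa$ label the point of the lowest sheet over $x=-L_\kappa$ at $t=0$.

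Since $A+B=2u$, Proposition 2.1 gives

$$0<A,B\le2(K+1)e^{-L_\kappa+c_*|t|}\qquad\text{at }(Y_\kappa,t).$$

Hence $X_t=AB\to0$ there. Locally uniformly in $t\in\mathbb R$ we obtain

$$X=-L_\kappa+o(1),\qquad H\to0,\qquad G\le(K+1+o(1))e^{c_*|t|},\qquad|G_t|\le(c_*+o(1))G.$$

Along a subsequence, $G(Y_\kappa,t)$ converges locally uniformly to a continuous function $\ell(t)\le(K+1)e^{c_*|t|}$.

By Lemma 2.3(a), $W\le G+o(1)$ locally uniformly in $t$. Also $re^{-2X}=O(1)$, because $L_\kappa\le R/2$. Thus (2.9) reduces at $Y_\kappa$ to

$$W_t=\tfrac2\lambda(W-G)+o(1).$$

By Lemma 2.3(a) and Helly's theorem, $W(Y_\kappa,0)$ converges for all $\lambda$ along a further subsequence. The last equation then gives $W(Y_\kappa,t)\to h(\lambda,t)$ for all $t$, with $h_t=\frac2\lambda(h-\ell)$. Again by Lemma 2.3(a), $h(\cdot,t)$ has the form (2.10) and $h\le\ell$.

Lemma 2.2 shows that its measure is $e^{-ct}\nu_0$, supported in $[0,c_*]$, and that $h(0+,t)=\ell(t)$. Lemma 2.3(b) now gives $U=U_\rho$, where $\rho$ is the restriction of $\nu_0$ to $(0,c_*]$. $\square$

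## 3. Properties of the limiting solutions

Now fix $N$, $c_j$ and $b_j$, and let $\rho=\sum_jb_j\delta_{c_j}$. Put $\zeta_j=2/c_j$ and $w_j=\zeta_jb_je^{-c_jt}$. Introduce the Hankel determinants

$$D_n^{(k)}=\det\Big(\sum_jw_j\zeta_j^{i+l+k}\Big)_{i,l=0}^{n-1}=\sum_{|I|=n}\prod_{j\in I}w_j\zeta_j^k\prod_{j<l\in I}(\zeta_j-\zeta_l)^2,$$

with $D_0^{(k)}=1$ and $D_{-1}^{(k)}=D_{N+1}^{(k)}=0$. Define

$$H_n=\frac{D_{n-1}^{(2)}}{D_n^{(0)}},\qquad G_n=\frac{D_{n+1}^{(-1)}}{D_n^{(1)}},\qquad0\le n\le N.$$

The characteristic function is $h=\sum_jw_j/(\lambda+\zeta_j)$. By Stieltjes's formulas (see [19, Theorem 4.4]), the string consists of point masses $\mu_n$, each followed by an interval of length $l_n$, where

$$\mu_n=\frac{(D_{n-1}^{(1)})^2}{D_{n-1}^{(0)}D_n^{(0)}}=H_n-H_{n-1},\qquad l_n=\frac{(D_n^{(0)})^2}{D_{n-1}^{(1)}D_n^{(1)}}=G_{n-1}-G_n.\tag{3.1}$$

The second equality in each formula is Jacobi's determinant identity. Therefore

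$$U_\rho(x,t)=\min_{0\le n\le N}\big(H_ne^{-x}+G_ne^x\big).\tag{3.2}$$

Put $p_n=\sqrt{\mu_nl_n}$ and $q_n=\frac12\ln(\mu_n/l_n)$. Whenever $q_1<\dots<q_N$, formula (3.2) is the $N$-peakon

$$U_\rho=\sum_{n=1}^Np_ne^{-|x-q_n|}.\tag{3.3}$$

For fixed $N$ we can describe all the sheets, and positivity is not needed. Allow distinct nonzero complex $c_j$ and nonzero $b_j$, with the set of pairs $(c_j,b_j)$ invariant under conjugation. Define $f$ and $g$ by the sum in (2.1), and let $\theta^\pm$ be their arguments. Then (2.3) is still a real solution from [6]. Negative $c_j$ give antisymmetric singular solitons, and conjugate pairs give breathers.

**Theorem 3.1.** *Let $t$ range over a compact set on which $D_n^{(0)}D_n^{(1)}\ne0$ for $1\le n\le N$; this condition always holds for positive data. Over any bounded $x$-interval and for small $\kappa$, the curve (2.3) consists of exactly $2N+1$ graphs. They differ by $O(\kappa^2\ln(1/\kappa))$ from*

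$$H_ne^{-x}+G_ne^x\quad(0\le n\le N),\qquad H_ne^{-x}+G_{n-1}e^x\quad(1\le n\le N).$$

*In particular, for positive data, $U_\kappa-U_\rho=O(\kappa^2\ln(1/\kappa))$ on compact sets.*

The proof is in the appendix.

### 3.1. One-peakon solution

For $N=1$ we have $\mu_1l_1=c/2$, so

$$U_\rho=\sqrt{c/2}\,e^{-|x-ct-x_0|},\qquad b=\sqrt{c/2}\,e^{-x_0}.\tag{3.4}$$

The rate in Theorem 3.1 is already optimal here. By formula (3.2) of [6], the self-intersection of the soliton occurs at the phase $\xi_1=s\ln\frac{1+s}{1-s}+O(\kappa^2)$. Its height is $4\kappa(1-s^2)^{-3/2}e^{-\xi_1}(1+O(\kappa^2))$. Hence

$$\max_xU_\kappa=\sqrt{\frac c2}\Big[1+\frac{2\kappa^2}c\ln\frac1\kappa+O(\kappa^2)\Big].$$

### 3.2. Two-peakon solution

Let $0<c_1<c_2$. Integrating (2.13) along the staircase path shows that the denominator of $h$ is

$$1+\lambda(\mu_1l_1+\mu_1l_2+\mu_2l_2)+\lambda^2\mu_1l_1\mu_2l_2.$$

It equals $(1+\lambda c_1/2)(1+\lambda c_2/2)$. Consequently $2p_1p_2=\sqrt{c_1c_2}$ and

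$$e^{q_1-q_2}=\frac{c_1+c_2-2p_1^2-2p_2^2}{\sqrt{c_1c_2}}\le\frac{c_1+c_2}{\sqrt{c_1c_2}}-2.$$

Equality holds when $p_1=p_2$. This does happen, since $p_1^2=D_1^{(0)}/D_1^{(1)}$ passes from $c_2/2$ to $c_1/2$. By (3.2), the profile has two crests when $q_1<q_2$ and one crest otherwise. The two crests thus stay separate for all time if and only if

$$c_2/c_1<(7+3\sqrt5)/2.$$

### 3.3. $N$-peakon solution

Integrating (2.14) over each step of the staircase gives

$$\dot\mu_n=2\mu_nG_{n-1}(H_{n-1}+H_n),\qquad\dot l_n=-2l_nH_n(G_{n-1}+G_n).$$

This is the interlacing peakon lattice of [19, equation (2.12)], which here arises from the scalar equation (1.1). Put

$$v_n^-=\sum_{j<n}p_je^{q_j-q_n},\qquad v_n^+=\sum_{j>n}p_je^{q_n-q_j}.$$

The lattice then becomes

$$\dot q_n=2p_n^2+3p_n(v_n^-+v_n^+)+4v_n^-v_n^+,\qquad\dot p_n=p_n^2(v_n^--v_n^+).\tag{3.5}$$

Unlike the peakons (1.2), these exchange amplitude.

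Let $0<c_1<\dots<c_N$. As $t\to+\infty$, the subset $I=\{1,\dots,n\}$ dominates $D_n^{(k)}$. So $p_n^2\to c_n/2$ and

$$q_n-c_nt\to\ln\frac{\sqrt{c_n/2}}{b_n}-2\sum_{j<n}\ln\Big|1-\frac{c_j}{c_n}\Big|.$$

As $t\to-\infty$ the order of the peakons is reversed, and for the peakon of velocity $c_n$ the sum runs over $j>n$. Thus (3.3) holds for all large $|t|$, and the phase shift is

$$\Delta_n=2\sum_{j>n}\ln\Big|1-\frac{c_j}{c_n}\Big|-2\sum_{j<n}\ln\Big|1-\frac{c_j}{c_n}\Big|.$$

## 4. Reduction to the dispersionless equation

### 4.1. Classical solutions

**Theorem 4.1.** *Let $u\in C([0,t_1);H^4)\cap C^1([0,t_1);H^3)$ be a nonzero solution of (1.1) with $\kappa=0$. Assume that $m_0\ge0$ and $\int e^{|x|}m_0\,dx<\infty$. Then $u=U_\rho$, where $\rho$ is the spectral measure of the path*

$$\alpha_0=\tfrac12e^\omega m_0(\omega),\qquad\beta_0=\tfrac12e^{-\omega}m_0(\omega),\qquad\omega\in\mathbb R.$$

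*In particular, $u$ is a locally uniform limit of profiles of positive multisolitons.*

**Proof.** We use Lagrangian coordinates, as in [23]. Let $\hat X(\omega,t)=\omega+Z(\omega,t)$ be the flow of $u^2-u_x^2$. It is increasing in $\omega$, and $m(\hat X,t)\hat X_\omega=m_0$. With $\alpha=\alpha_0e^Z$ and $\beta=\beta_0e^{-Z}$,

$$u(x,t)=\frac12\int e^{-|x-\hat X|}m_0\,d\omega=\int\min(\alpha e^{-x},\beta e^x)\,d\omega=\min_\omega\,(He^{-x}+Ge^x).$$

At $x=\hat X$ we have $u-u_x=2He^{-x}$ and $u+u_x=2Ge^x$. Hence $Z_t=4HG$. The measure $\rho$ has no atom at $0$, because $\alpha_0>0$ wherever $\beta_0>0$. Proposition 2.3 and Theorem 2.1 finish the proof. $\square$

### 4.2. Peaked solutions

As in [11, 16], a weak solution of the dispersionless equation satisfies

$$\iint\Big[u(\psi_t-\psi_{xxt})+(u^3+uu_x^2)\psi_x-\tfrac13u^3\psi_{xxx}-\tfrac13u_x^3\psi_{xx}\Big]dx\,dt=0\tag{4.1}$$

for all test functions $\psi$.

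**Theorem 4.2.** *Consider positive multisolitons with bounded velocities, and with arbitrary $N$ and phases. Suppose that their profiles converge pointwise on $\mathbb R\times I$, with $I$ open, to a nonzero function $U$. Assume $U(x,t_0)=O(e^{-|x|})$ for some $t_0\in I$.*

(a) *If $U$ is a weak solution, then $U(\cdot,t_0)$ is continuously differentiable. In particular, $U$ is not a multipeakon (1.2) with $\gamma=2/3$.*

(b) *$U$ is not a multipeakon (1.2) with $\gamma=0$.*

(c) *If $U=pe^{-|x-ct-x_0|}$, then $c=2p^2$. Conversely, every such peakon with $p>0$ is a limit.*

**Proof.** By Theorem 2.2, $U=U_\rho$. Let $M_t$ be its string, of length $\ell(t)=\int e^{-ct}d\rho$. By (2.12), $M_{t_0}$ is bounded. Proposition 2.3 and (K1) show that the flow (2.14), started at $t_0$, generates all the $M_t$. They are therefore bounded, and $|U_x|\le U=O(e^{-|x|})$, locally uniformly in $t$.

*Step 1: an inequality for the tail.* Expanding (2.13) at $\lambda=0$ gives $h=\ell-\lambda\int G^2dH+O(\lambda^2)$. Comparison with (2.10) yields

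$$-\dot\ell=\int ce^{-ct}d\rho=2\int G^2dH=4\int_0^\ell(\ell-\xi)M_t(\xi)\,d\xi.$$

Let $M_*$ be the greatest convex minorant of $M_t(\xi-)$ on $[0,\ell]$. Replacing $M_t$ by $M_*$ in (2.11) leaves $U$ unchanged. The minimizer $\xi(x)$ is then the point where $M_*$ has slope $e^{2x}$, and $U+U_x=2(\ell-\xi(x))e^x$ almost everywhere. Fubini's theorem gives

$$\frac16\int(U+U_x)^3e^{-x}dx=2\int_0^\ell(\ell-\xi)^2\,dM_*=4\int_0^\ell(\ell-\xi)M_*\,d\xi.$$

It follows that

$$-\dot\ell\ \ge\ \frac16\int(U+U_x)^3e^{-x}dx,\tag{4.2}$$

with equality if and only if $M_t=M_*$ on $[0,\ell)$.

*Step 2: weak solutions give equality.* In (4.1) take $\psi=\psi_0(t)e^{-x}\vartheta(x+L)$. Here $\vartheta$ is smooth, vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. The decay of $U$ makes this choice admissible. As $L\to\infty$, the first term tends to $2\int\dot\psi_0\,\ell\,dt$ by (2.12). The cubic terms converge by dominated convergence. We obtain

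$$-2\dot\ell=\int\big(\tfrac23U^3+UU_x^2+\tfrac13U_x^3\big)e^{-x}dx=\frac13\int(U+U_x)^3e^{-x}dx.\tag{4.3}$$

Both sides are continuous in $t$. For the right side this follows from Lemma 2.1 and the concavity of $e^xU$ in $e^{2x}$. So (4.3) holds at every $t\in I$, and every $M_t$ with $t\in I$ is convex.

*Step 3: proof of (a).* If $U(\cdot,t_0)$ is not $C^1$, then $M_{t_0}$ has a straight segment of some slope $e^{2x_1}$. Let $J_0$ be the corresponding interval of labels. At time $t$, the slope on $J_0$ is $e^{2x_1+2Z(\omega,t)}$, where $Z(\cdot,t_0)=0$.

Convexity requires $Z(\cdot,t)$ to be nondecreasing on $J_0$ for $t$ on both sides of $t_0$. Hence $Z_t(\cdot,t_0)=4HG$ is constant on $J_0$. But on a straight segment of positive slope, $HG$ is a strictly concave function of $H$. This contradiction proves (a).

*Step 4: proof of (b) and (c).* Suppose that $U$ obeys (1.2) with $\gamma=0$. By concavity all $p_j$ are positive, and $\ell=\sum_jp_je^{-x_j}$. The calculation (4.3) applies to the weak multipeakon with the same data at $t_0$. It gives

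$$\frac16\int(U+U_x)^3e^{-x}dx=\sum_jp_je^{-x_j}\big(\dot x_j+\tfrac23p_j^2\big)>-\dot\ell,$$

contradicting (4.2).

In case (c), $\ell(t)=pe^{-x_0-ct}$ on $I$. So $\rho$ is a single atom at $c$, and (3.4) gives $p^2=c/2$. The converse is (3.4) itself. $\square$

**Remark 4.1.** The velocity $2p^2/3$ still has a meaning in the limit. The path $\alpha_0=\beta_0=1$ on $(0,p)$ has envelope $pe^{-|x|}$. By (2.13), its characteristic function is $\tanh(p\sqrt\lambda)/\sqrt\lambda$. Partial fractions give

$$\rho=\sum_{j\ge1}\frac{c_j}p\,\delta_{c_j},\qquad c_j=\frac{8p^2}{\pi^2(2j-1)^2},\qquad\frac{\int c\,d\rho}{\int d\rho}=\frac{2p^2}3.$$

Thus the peakon of [11] is matched at one instant by infinitely many solitons whose mean velocity is exactly its own. Their velocities differ, so the match does not persist.

## 5. Concluding remarks

The $N$-soliton formula of [6] has a nontrivial zero-dispersion limit, given by (2.15), and by (3.2) when $N$ is fixed. For positive solitons with bounded velocities, Matsuno's question has a complete answer at the level of the profile. Peakons do emerge, but they obey (3.5), and no choice of the number or the phases of the solitons produces the peakons (1.2). The obstruction is the gap in (4.2) between a string and its convex minorant.

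Two cases remain outside these results. We have not treated velocities that grow without bound as $\kappa\to0$. Mixed signs and breathers are covered only for fixed $N$, because the minimum principle of Proposition 2.1 requires positivity.

## Appendix. Proof of Theorem 3.1

### A.1. Location of the sheets

Put $\epsilon=\kappa/2$ and $\Lambda=\ln(1/\epsilon)$. Group the terms of (2.1) by $|I|=n$, so that $f=\sum_n\mathrm i^nf_n$ and $g=\sum_n\mathrm i^ng_n$ with real $f_n,g_n$. For $|Y|\le(4N+1)\Lambda$, up to factors $1+O(\kappa^2\Lambda)$,

$$a_j^+\simeq\epsilon\,w_je^Y,\qquad a_j^-\simeq\epsilon^3\zeta_jw_je^Y,\qquad\frac{s_j-s_l}{s_j+s_l}\simeq\epsilon^2(\zeta_l-\zeta_j).$$

With the same accuracy,

$$f_n\simeq\epsilon^{n(2n-1)}e^{nY}D_n^{(0)},\qquad g_n\simeq\epsilon^{n(2n+1)}e^{nY}D_n^{(1)}.\tag{A.1}$$

The $t$-derivatives of the relative errors obey the same bound, since every term is an exponential in $t$.

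The ratios $f_{n+1}/f_n$ and $g_{n+1}/g_n$ have orders $\epsilon^{4n+1}e^Y$ and $\epsilon^{4n+3}e^Y$. At each $Y$, therefore, at most two consecutive terms of $f$ are significant. They cannot cancel, because one is real and the other imaginary. Hence $|f|\asymp\max_n|f_n|$, and likewise for $g$.

It follows that $X$ differs by $O(1)$ from a zigzag with slopes $\pm1$, whose zeros are $Y=2k\Lambda$ for $0\le k\le2N$. This remains true outside the range of (A.1). There the terms with $n=0$ or $n=N$ dominate, and $g_N/f_N$ is independent of $Y$.

So $X$ is bounded only when $Y=2k\Lambda+z$ with $z$ bounded. On such an interval $\phi=k\pi+O(\epsilon)$ modulo $2\pi$. Thus $X'=(-1)^k+O(\epsilon^2)$, and each $k$ contributes exactly one graph.

### A.2. Form of the sheets

We need the identity

$$\partial_t\frac{D_{n+1}^{(k)}}{D_n^{(k)}}=-\frac{2D_{n+1}^{(k-1)}D_n^{(k+1)}}{(D_n^{(k)})^2}.\tag{A.2}$$

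To prove it, let $P$ be the monic orthogonal polynomial of degree $n$ for the weights $w_j\zeta_j^k$. The ratio on the left equals $\sum_jw_j\zeta_j^kP(\zeta_j)^2$. Since $\dot w_j=-2w_j/\zeta_j$, orthogonality shows that its derivative is $-2P(0)\sum_jw_j\zeta_j^{k-1}P(\zeta_j)$. The determinant formula for $P$ gives

$$P(0)=(-1)^n\frac{D_n^{(k+1)}}{D_n^{(k)}},\qquad\sum_jw_j\zeta_j^{k-1}P(\zeta_j)=(-1)^n\frac{D_{n+1}^{(k-1)}}{D_n^{(k)}},$$

which proves (A.2).

Below, the errors are $O(\kappa^2\Lambda)$ in $X$, and $O(\kappa^3\Lambda)$ in $\theta^\pm$ and their $t$-derivatives. We omit constant multiples of $\pi/2$ from $\theta^\pm$.

For $Y=4n\Lambda+z$, the terms $f_n$ and $g_n$ dominate, and (A.1) gives

$$X\simeq z+2\ln\bigg|\frac{D_n^{(1)}}{D_n^{(0)}}\bigg|,\qquad\theta^+\simeq\epsilon e^z\frac{D_{n+1}^{(0)}}{D_n^{(0)}},\qquad\theta^-\simeq-\epsilon e^{-z}\frac{D_{n-1}^{(1)}}{D_n^{(1)}}.$$

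Insert these into $u=-(\theta^++\theta^-)_t/(2\epsilon)$ and use (A.2). The result is

$$u=G_ne^X+H_ne^{-X}+O(\kappa^2\Lambda).$$

For $Y=(4n-2)\Lambda+z$, the terms $f_n$ and $g_{n-1}$ dominate, and

$$X\simeq-z+2\ln\bigg|\frac{D_{n-1}^{(1)}}{D_n^{(0)}}\bigg|,\qquad\theta^+\simeq-\epsilon e^{-z}\frac{D_{n-1}^{(0)}}{D_n^{(0)}},\qquad\theta^-\simeq\epsilon e^z\frac{D_n^{(1)}}{D_{n-1}^{(1)}}.$$

Now (A.2) gives

$$u=G_{n-1}e^X+H_ne^{-X}+O(\kappa^2\Lambda).$$

For positive data $G_{n-1}>G_n$, so the lowest of the limiting sheets is (3.2). $\square$

## References

[1] Fokas A S 1995 *Physica D* **87** 145–50

[2] Fuchssteiner B 1996 *Physica D* **95** 229–43

[3] Olver P J and Rosenau P 1996 *Phys. Rev. E* **53** 1900–6

[4] Qiao Z 2006 *J. Math. Phys.* **47** 112701

[5] Qiao Z and Li X Q 2011 An integrable equation with nonsmooth solitons *Theor. Math. Phys.* **167** 584–9

[6] Matsuno Y 2014 Smooth and singular multisoliton solutions of a modified Camassa–Holm equation with cubic nonlinearity and linear dispersion *J. Phys. A: Math. Theor.* **47** 125203 (arXiv:1310.4011)

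[7] Yang Y and Fan E 2022 On the long-time asymptotics of the modified Camassa–Holm equation in space-time solitonic regions *Adv. Math.* **402** 108340

[8] Weng W and Yan Z 2025 On the $N_\infty$-soliton asymptotics for the modified Camassa–Holm equation with linear dispersion and vanishing boundaries, arXiv:2501.03485

[9] Dai D and Sheng H-H 2026 Fredholm determinant solutions to the modified KP hierarchy and 2D Toda lattice: isospectral and non-isospectral reductions, arXiv:2609.37421

[10] Lu Z, Tang F and Tian S-F 2026 Stability of $N$-soliton solutions for the modified Camassa–Holm equation, arXiv:2606.01618

[11] Gui G, Liu Y, Olver P J and Qu C 2013 Wave-breaking and peakons for a modified Camassa–Holm equation *Commun. Math. Phys.* **319** 731–59

[12] Chang X and Szmigielski J 2018 Lax integrability and the peakon problem for the modified Camassa–Holm equation *Commun. Math. Phys.* **358** 295–341

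[13] Matsuno Y 2007 The peakon limit of the $N$-soliton solution of the Camassa–Holm equation *J. Phys. Soc. Japan* **76** 034003

[14] Dong F and Zhou L 2018 Convergence of the dispersion Camassa–Holm $N$-soliton, arXiv:1803.07236

[15] Matsuno Y 2013 Smooth multisoliton solutions and their peakon limit of Novikov's Camassa–Holm type equation with cubic nonlinearity *J. Phys. A: Math. Theor.* **46** 365203

[16] Gao Y, Li L and Liu J-G 2019 Patched peakon weak solutions of the modified Camassa–Holm equation *Physica D* **390** 15–35

[17] Beals R, Sattinger D H and Szmigielski J 2000 Multipeakons and the classical moment problem *Adv. Math.* **154** 229–57

[18] Eckhardt J, Kostenko A and Teschl G 2017 The Camassa–Holm equation and the string density problem, arXiv:1701.03598

[19] Chang X-K, Hu X-B and Szmigielski J 2016 Multipeakons of a two-component modified Camassa–Holm equation and the relation with the finite Kac–van Moerbeke lattice *Adv. Math.* **299** 1–35 (arXiv:1512.08300)

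[20] Kac I S and Krein M G 1974 On the spectral functions of the string *Amer. Math. Soc. Transl. (2)* **103** 19–102

[21] Kasahara Y 1975 Spectral theory of generalized second order differential operators and its applications to Markov processes *Japan. J. Math.* **1** 67–84

[22] Kotani S and Watanabe S 1982 Krein's spectral theory of strings and generalized diffusion processes *Functional Analysis in Markov Processes* (Lecture Notes in Mathematics 923) (Berlin: Springer) 235–59

[23] Gao Y and Liu J-G 2017 The modified Camassa–Holm equation in Lagrangian coordinates, arXiv:1705.06562
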